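\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs,float,geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convergence rates for degenerate Isaacs equations]{The Non-local to Local Transition for Degenerate Isaacs Equations: Quantitative Comparison and Convergence Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove explicit convergence rates for monotone approximations of second-order Isaacs equations in $\R^d$, assuming neither convexity nor uniform ellipticity. If the Brownian noise is replaced by an $\alpha$-stable one, the solutions converge as $\alpha\to2$ at an algebraic rate in $2-\alpha$ in every dimension (see Theorem \ref{th:alpha}). In the plane, for Lipschitz solutions, the rate is $\sqrt{2-\alpha}$ up to a logarithm, and the exponent $1/2$ is optimal (see Theorem \ref{th:lower}). The same method gives an error bound for every monotone, stable and consistent numerical scheme, algebraic in the plane and logarithmic in higher dimensions (see Theorem \ref{th:scheme}). To our knowledge, these are the first rates for general degenerate non-convex second-order equations in more than one variable.
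\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Suppose that two players with opposite aims control the drift and the noise coefficient of a stochastic differential equation. If the noise is Brownian, the value of the discounted game solves an Isaacs equation (cf.~\cite{FS89}),
\begin{equation}\label{e:local}
\sup_{i\in I}\inf_{j\in J}\Big\{-\tr\big(\sigma^{ij}(\sigma^{ij})^{*}\nabla^2u\big)-b^{ij}\cdot\nabla u+c^{ij}u-f^{ij}\Big\}=0\quad\text{in }\R^d .
\end{equation}
If the noise is a rotationally invariant $\alpha$-stable process, the corresponding equation is
\begin{equation}\label{e:nonlocal}
\sup_{i\in I}\inf_{j\in J}\Big\{-\sL^{(\alpha)}_{\sigma^{ij}(x)}u^{(\alpha)}-b^{ij}\cdot\nabla u^{(\alpha)}+c^{ij}u^{(\alpha)}-f^{ij}\Big\}=0\quad\text{in }\R^d,
\end{equation}
where $\sL^{(\alpha)}_\sigma$ is the jump generator \eqref{e:gen} below.

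Equation \eqref{e:nonlocal} is a monotone approximation of \eqref{e:local}, and so are the standard finite difference and semi-Lagrangian schemes. Such approximations converge by the theorem of Barles and Souganidis \cite{BS91}, but the proof is by compactness and gives no rate. Finding a rate when \eqref{e:local} is both degenerate and non-convex is a long-standing problem (see, e.g., \cite{Ja04,Ja06,BCJ19}). Degeneracy rules out elliptic regularity theory, and without convexity the mollification of a solution need not be even an approximate subsolution or supersolution. This paper provides such rates.

\subsection{Isaacs equations: from non-local to local}

For linear problems the limit $\alpha\to2$ has rate $2-\alpha$. This is known for laws and invariant measures of SDEs \cite{DSX,WZ26}, for the Poisson problem \cite{JSW}, and pointwise for heat kernels by the work of Liu, Ren and Wu \cite{LRW26}. For degenerate non-convex equations we know only of qualitative convergence results (see, e.g., \cite{BI08,CJ17}).

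Our starting point is the main device of \cite[Section 4.2]{LRW26}. There the stable and Gaussian generators are compared on a heat kernel at time $t$, by cutting the jumps at the scale $t^{1/\alpha}$ of that kernel. The resulting error carries the factor $(2-\alpha)(1+|\ln t|)$, so the scale enters only through its logarithm. In the same way, on a test function with bounded Hessian that is smooth at scale $\rho$, the two generators differ by $O((2-\alpha)(1+|\ln\rho|))$ (see Lemma \ref{lem:gen}).

The usual comparison argument for \eqref{e:local} relies on the theorems of Jensen and Alexandrov (see \cite{Je88,CIL92}). It produces test functions on a ball of uncontrolled radius. Because of the logarithm above, we can afford a radius that is exponentially small in the desired accuracy, and we show that such a radius is always available (see Proposition \ref{prop:JA}). The reason is that a function with bounded Hessian cannot stay far from quadratic at too many scales. This gives an algebraic rate in every dimension. In the plane a polynomially small radius is available, and this gives the optimal exponent, which is $1/2$ rather than $1$.

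\subsection{Error bounds for monotone schemes}

For convex (Bellman) equations, algebraic error bounds go back to Krylov \cite{Kr00} and were developed by Barles and Jakobsen \cite{BJ02,BJ07}. For degenerate non-convex equations, Jakobsen \cite{Ja04} treated dimension one, and \cite{BMZ06,Ja06} treat obstacle problems for Bellman operators. Non-local Isaacs equations of fixed order less than two are covered in \cite{BCJ19}. For uniformly elliptic non-convex equations, an algebraic rate is due to Caffarelli and Souganidis \cite{CS08}, with extensions by Turanova \cite{Tu15} and Krylov \cite{Kr15}.

\begin{table}[H]
\caption{Error bounds for monotone schemes for second-order equations}
\centering
\begin{tabular}{c|c|c|c}
\hline
\bf References & \bf Conditions & \bf Dimension & \bf Rate\\
\hline
\cite{Kr00,BJ02,BJ07} & convex & any & algebraic\\
\cite{BMZ06,Ja06} & convex with an obstacle & any & algebraic\\
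\cite{CS08,Tu15,Kr15} & uniformly elliptic & any & algebraic\\
\cite{Ja04} & degenerate, non-convex & $d=1$ & algebraic\\
\hline
\it Present & degenerate, non-convex & $d\le2$ & algebraic\\
\it Present & degenerate, non-convex & any & logarithmic\\
\hline
\end{tabular}
\end{table}

The closest work to ours is \cite{CS08}. From it we take the plan of finding, inside a contact set, a point where the regularized solution is nearly quadratic at a definite scale. In \cite{CS08} such points come from a regularity theorem that requires uniform ellipticity. We replace that theorem by a quantitative differentiation argument of Dorronsoro's type \cite{Do85}, applied to the Lasry--Lions regularization \cite{LL86}. This step does not use the equation at all. In the plane we use instead the classical $H^2$ estimate of Bernstein and Talenti \cite{Ta66}, whose constant is polynomial in the ellipticity.

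\subsection{Conventions and notations}
The letter $c$ denotes a positive constant that may change from line to line. Within a proof, $A\lesssim B$ means $A\le cB$, where $c$ depends only on the parameters allowed in the statement being proved.
\begin{itemize}
\item $B_r(x)$ is a closed ball, and $|E|$ is the outer Lebesgue measure of $E$.
\item $\|\cdot\|_\infty$ is the supremum norm, and $[\cdot]_\mu$ is the $\mu$-H\"older seminorm.
\item For symmetric matrices, $\|X\|$ is the operator norm, $|X|$ is the Euclidean norm, and $a:X:=\tr(aX)$. The identity matrix is $\mathbb I$.
\item A \emph{quadratic} is a polynomial of degree at most two.
\item A set $G\subset\R^d$ is a \emph{net} if it is closed and every point of $\R^d$ lies within distance $1$ of it. Thus $\R^d$ and fine grids are nets.
\end{itemize}

\subsection{Outline of paper}
Section \ref{sec:main} states the results. Section \ref{sec:pre} contains the generator estimate and two facts on semiconvex functions. Section \ref{sec:flat} proves a quantitative form of the Jensen--Alexandrov argument. In Section \ref{sec:comp} we establish a comparison theorem for approximate solutions and deduce Theorems \ref{th:alpha} and \ref{th:scheme}. Section \ref{sec:lower} proves Theorem \ref{th:lower}.

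\section{Main results}\label{sec:main}

\subsection{$\alpha$-dependence of solutions}

Let $I,J$ be nonempty sets. The coefficients $\sigma^{ij},b^{ij},c^{ij},f^{ij}$ are functions on $\R^d$ with values in $\R^{d\times m},\R^d,\R,\R$, respectively. We assume that
\begin{itemize}
\item[$(\mathbf H)$] for some $K\ge1$ and $\lambda>0$, all coefficients are bounded by $K$ and $K$-Lipschitz, and $c^{ij}\ge\lambda$.
\end{itemize}
The matrices $\sigma^{ij}$ may vanish. Put
$$
F(x,s,p,X):=\sup_i\inf_j\Big\{-\big(\sigma^{ij}(\sigma^{ij})^*\big)(x):X-b^{ij}(x)\cdot p+c^{ij}(x)s-f^{ij}(x)\Big\}
$$
and $F[\varphi](x):=F(x,\varphi(x),\nabla\varphi(x),\nabla^2\varphi(x))$.

Under $(\mathbf H)$, equation \eqref{e:local} has a unique bounded viscosity solution $u$. It satisfies $\|u\|_\infty\le K/\lambda$ and $[u]_\mu<\infty$ for some $\mu\in(0,1]$. One may take $\mu=1$ if $\lambda$ is large compared with the Lipschitz constants of $\sigma^{ij}$ and $b^{ij}$, for instance if these coefficients are constant (see \cite{CIL92,JK02}). We fix such a $\mu$ and set
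$$
\Theta:=(d,m,K,\lambda,\mu,[u]_\mu).
$$

For $\alpha\in[1,2)$, let $\nu^{(\alpha)}$ be the L\'evy measure of $-(-\Delta)^{\alpha/2}$ on $\R^m$, that is,
$$
\nu^{(\alpha)}(\mathrm dz):=\frac{\alpha2^{\alpha-1}\Gamma(\frac{m+\alpha}2)}{\pi^{m/2}\Gamma(1-\frac\alpha2)}\,\frac{\mathrm dz}{|z|^{m+\alpha}} .
$$
For $\sigma\in\R^{d\times m}$, define
\begin{equation}\label{e:gen}
\sL^{(\alpha)}_\sigma\varphi(x):=\int_{\R^m}\big(\varphi(x+\sigma z)-\varphi(x)-\mathbf 1_{|z|\le1}\,\sigma z\cdot\nabla\varphi(x)\big)\nu^{(\alpha)}(\mathrm dz).
\end{equation}
For $\delta\in(0,1]$, let $\sL^{(\alpha),\delta}_\sigma[\varphi,v](x)$ be the same integral with $\varphi(x+\sigma z)-\varphi(x)$ replaced by $v(x+\sigma z)-v(x)$ on $\{|z|>\delta\}$.

We use the standard notion of solution (see \cite{JK05,BI08} for the basic theory). A bounded continuous function $v$ is a \emph{viscosity solution} of \eqref{e:nonlocal} if the following holds for all $\varphi\in C^2(\R^d)$ and $\delta\in(0,1]$. At every global maximum (resp.\ minimum) point $x$ of $v-\varphi$, the left side of \eqref{e:nonlocal}, evaluated with $\sL^{(\alpha),\delta}_{\sigma^{ij}(x)}[\varphi,v](x)$, $\nabla\varphi(x)$ and $v(x)$, is $\le0$ (resp.\ $\ge0$).

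\begin{theorem}[$\alpha$-continuity]\label{th:alpha}
Assume $(\mathbf H)$. Let $\alpha\in[1,2)$, let $u^{(\alpha)}$ be a viscosity solution of \eqref{e:nonlocal}, and put
$$
\delta_\alpha:=(2-\alpha)\big(1+|\ln(2-\alpha)|\big).
$$
There is a constant $c=c(\Theta)$ such that

\smallskip\noindent{\rm (i) (all dimensions)} $\ \|u^{(\alpha)}-u\|_\infty\le c\,\delta_\alpha^{\,\mu/(d+6)}$;

\smallskip\noindent{\rm (ii) (the plane)} if $d\le2$, then $\|u^{(\alpha)}-u\|_\infty\le c\,\delta_\alpha^{\,\mu/2}$.
\end{theorem}

For Lipschitz solutions, part (ii) is sharp up to the logarithm.

\begin{theorem}[Optimal exponent]\label{th:lower}
There is an absolute constant $c>0$ with the following property. For each $\alpha\in[1,2)$ there is an equation \eqref{e:local} with $d=2$, $m=1$, $K=8$, $\lambda=1$ and $[u]_1\le8$, such that every viscosity solution of \eqref{e:nonlocal} satisfies
$$
\|u^{(\alpha)}-u\|_\infty\ge c\sqrt{2-\alpha}.
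$$
\end{theorem}

\subsection{Monotone schemes}

Let $h\in(0,1/20]$ and let $G_h$ be a net. Consider a scheme
\begin{equation}\label{e:scheme}
S(h,x,u_h(x),u_h)=0,\qquad x\in G_h,
\end{equation}
where the last argument of $S$ is a bounded continuous function on $G_h$. We impose the usual conditions.
\begin{itemize}
\item[$(\mathbf S_1)$] (Monotonicity) If $\varphi\le\psi$ on $G_h$, then $S(h,x,s,\varphi)\ge S(h,x,s,\psi)$.
\item[$(\mathbf S_2)$] (Consistency) There are $\kappa>0$, $K_0>0$ and an integer $n\ge3$ such that, for all $\varphi\in C_b^\infty(\R^d)$ and $x\in G_h$,
$$
|S(h,x,\varphi(x),\varphi)-F[\varphi](x)|\le K_0h^\kappa\big(1+\|\varphi\|_{C^n_b}\big).
$$
\item[$(\mathbf S_3)$] (Stability) $u_h$ is a continuous solution of \eqref{e:scheme} with $|u_h|\le K_0$.
\end{itemize}

\begin{theorem}[Error bounds]\label{th:scheme}
Assume $(\mathbf H)$ and $(\mathbf S_1)$--$(\mathbf S_3)$. There is a constant $c=c(\Theta,\kappa,n,K_0)$ such that

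\smallskip\noindent{\rm (i) (all dimensions)}
$\displaystyle\ \sup_{G_h}|u_h-u|\le c\Big(\frac{\ln\ln(1/h)}{\ln(1/h)}\Big)^{\mu/(d+4)}$;

\smallskip\noindent{\rm (ii) (the plane)} if $d\le2$, then $\displaystyle\sup_{G_h}|u_h-u|\le c\,h^{\mu\kappa/(60n)}$.
\end{theorem}

\begin{example}[A semi-Lagrangian scheme]
Let $G_h=\R^d$, and let $\sigma_l^{ij}$ be the columns of $\sigma^{ij}(x)$. Take
\begin{align*}
S(h,x,s,\varphi):=\sup_i\inf_j\Big\{&-\sum_{l=1}^m\frac{\varphi(x+h\sigma_l^{ij})-2s+\varphi(x-h\sigma_l^{ij})}{h^2}\\
&-\frac{\varphi(x+h^2b^{ij}(x))-s}{h^2}+c^{ij}(x)s-f^{ij}(x)\Big\}.
\end{align*}
This scheme is monotone, and it is consistent with $\kappa=2$ and $n=4$. By the contraction principle it has a continuous solution bounded by $K/\lambda$. Hence Theorem \ref{th:scheme} applies to it for every equation satisfying $(\mathbf H)$.
\end{example}

\begin{remark}
For $d\ge3$ we do not claim optimality. For Lipschitz solutions, the supremum of the admissible exponents in Theorem \ref{th:alpha} lies between $1/(d+6)$ and $1/2$. We also do not know whether Theorem \ref{th:scheme}(i) can be improved to an algebraic rate. The number $60$ in Theorem \ref{th:scheme}(ii) has not been optimized.
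\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{$\alpha$-stability of generators at a given scale}

The image of $\nu^{(\alpha)}$ under $z\mapsto|z|$ is
\begin{equation}\label{e:radial}
2m\,q_\alpha(2-\alpha)\,r^{-1-\alpha}\dif r,\qquad
q_\alpha:=\frac{\alpha2^{\alpha-1}\Gamma(\frac{m+\alpha}2)}{2m\,\Gamma(\frac m2)\Gamma(2-\frac\alpha2)} .
\end{equation}
The function $\alpha\mapsto q_\alpha$ is smooth and positive on $[1,2]$, and $q_2=1$. The next lemma is a version, for general test functions, of the generator estimate in \cite[Section 4.2]{LRW26}.

\begin{lemma}\label{lem:gen}
There is $c=c(d,m,K)$ such that for $\alpha\in[1,2)$, $|\sigma|\le K$, $\rho\in(0,1]$ and $\varphi\in C_b^3(\R^d)$,
$$
\big|\sL^{(\alpha)}_\sigma\varphi-\sigma\sigma^*:\nabla^2\varphi\big|\le c(2-\alpha)\Big[\|\varphi\|_\infty+(1+|\ln\rho|)\|\nabla^2\varphi\|_\infty+\rho\|\nabla^3\varphi\|_\infty\Big].
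$$
\end{lemma}

\begin{proof}
Split \eqref{e:gen} at $|z|=\rho$ and $|z|=1$. By Taylor's formula, rotational invariance and \eqref{e:radial}, the integral over $\{|z|\le\rho\}$ equals
$$
q_\alpha\rho^{2-\alpha}\,\sigma\sigma^*:\nabla^2\varphi+O\big((2-\alpha)\rho^{3-\alpha}\|\nabla^3\varphi\|_\infty\big).
$$
Here $\rho^{3-\alpha}\le\rho$. Since $1-\rho^{2-\alpha}\le(2-\alpha)|\ln\rho|$, we also have
$$
|q_\alpha\rho^{2-\alpha}-1|\lesssim(2-\alpha)(1+|\ln\rho|).
$$
The integral over $\{\rho<|z|\le1\}$ is bounded by $c(1-\rho^{2-\alpha})\|\nabla^2\varphi\|_\infty$, and the rest by $c(2-\alpha)\|\varphi\|_\infty$.
\end{proof}

We also record a consequence of the definitions. If $v-\varphi$ has a global maximum at $x$ and $\varphi$ has at most logarithmic growth, then
\begin{equation}\label{e:order}
\sL^{(\alpha),\delta}_\sigma[\varphi,v](x)\le\sL^{(\alpha)}_\sigma\varphi(x).
\end{equation}
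The reverse inequality holds at a global minimum. Taking $\varphi=\pm\eta\ln(1+|x|^2)$ and letting $\eta\downarrow0$, we find that every viscosity solution of \eqref{e:nonlocal} satisfies
\begin{equation}\label{e:bound}
\|u^{(\alpha)}\|_\infty\le K/\lambda.
\end{equation}

\subsection{Contact sets and inf-convolutions}

The first lemma is Jensen's lemma \cite{Je88} with explicit constants.

\begin{lemma}\label{lem:contact}
Let $H\ge1$ and $\tau\in(0,1]$. Let $W$ be a bounded function on $\R^d$ such that $W+\frac H2|x|^2$ is convex. Then there is a set $E$, contained in a ball of radius $3$, with $|E|\ge c(d)(\tau/H)^d$ and the following property. For each $x\in E$ there is $\zeta\in B_2(x)$ such that
\begin{equation}\label{e:contact}
W-\tfrac\tau2|\cdot-\zeta|^2\ \text{ has a global maximum at }x,\qquad W(x)\ge\sup W-2\tau .
\end{equation}
\end{lemma}

\begin{proof}
Choose $x_*$ with $W(x_*)\ge\sup W-\tau$. Let $E$ be the set of all maximum points of the functions $W-\frac\tau2|\cdot-\zeta|^2$ with $\zeta\in B_1(x_*)$. For such a pair $(x,\zeta)$,
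$$
W(x)-\tfrac\tau2|x-\zeta|^2\ge\sup W-\tfrac32\tau.
$$
This gives \eqref{e:contact} and $|x-\zeta|\le2$. Maximality and semiconvexity imply that $W$ is differentiable at $x$, and that
$$
|W(x+k)-W(x)-\tau(x-\zeta)\cdot k|\le\tfrac H2|k|^2\qquad\text{for all }k .
$$
In particular, $\zeta$ is determined by $x$.

Let $(x',\zeta')$ be another such pair and let $\delta=|x-x'|$. The affine approximations of $W$ at $x$ and at $x'$ differ by at most $\frac52H\delta^2$ on $B_\delta(x)$. Hence their slopes differ by at most $\frac52H\delta$, and $|\zeta-\zeta'|\le4H\delta/\tau$. So a $(4H/\tau)$-Lipschitz map sends $E$ onto $B_1(x_*)$, which gives the bound on $|E|$.
\end{proof}

For a net $G$ and a continuous function $v:G\to[-1,1]$, define
$$
\mathcal Iv(x):=\min_{y\in G}\big\{v(y)+\tfrac14|x-y|^2\big\},\qquad x\in\R^d .
$$
Minimizers satisfy $|x-y|\le3$. Therefore $\mathcal Iv$ is bounded and $\frac32$-Lipschitz. Moreover $\mathcal Iv\le v$ on $G$, and $\mathcal Iv-\frac14|x|^2$ is concave. We need the standard transfer of test functions from $\mathcal Iv$ to $v$, keeping track of the radius.

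\begin{lemma}\label{lem:transfer}
Let $R$ be a quadratic with $B:=\nabla^2R\le\mathbb I$. Suppose that $\mathcal Iv-R$ attains its minimum over $B_r(\bar x)$ at $\bar x$. Let $y$ be a minimizer in the definition of $\mathcal Iv(\bar x)$, and put
$$
q:=\nabla R(\bar x),\qquad Y:=B(\mathbb I-B/4)^{-1}.
$$
Then $q=(\bar x-y)/2$, $|q|\le\frac32$, $\|Y\|\le4$, and
\begin{equation}\label{e:Y}
Y\xi'\cdot\xi'\ge B\xi\cdot\xi-4|\xi-\xi'|^2\qquad\text{for all }\xi,\xi'\in\R^d .
\end{equation}
Furthermore, whenever $y+k\in G$,
\begin{equation}\label{e:jet}
v(y+k)-v(y)-q\cdot k\ge
\begin{cases}
\frac12Yk\cdot k&\text{if }|k|\le\frac34r,\\
-\frac14|k|^2&\text{for all }k.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The function $v(y)+\frac14|\cdot-y|^2$ touches $\mathcal Iv$ from above at $\bar x$, so $q=(\bar x-y)/2$. The second line of \eqref{e:jet} is the minimality of $y$.

Next, we have
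$$
Yk\cdot k=\max_\xi\big\{B\xi\cdot\xi-4|k-\xi|^2\big\},
$$
and the maximum is attained at $\xi=(\mathbb I-B/4)^{-1}k$, where $|\xi|\le\frac43|k|$. This proves \eqref{e:Y}. The eigenvalues of $Y$ lie in $(-4,\frac43]$.

Finally, let $|k|\le\frac34r$ and take the maximizing $\xi$, so that $|\xi|\le r$. Using $\mathcal Iv(\bar x)=v(y)+|q|^2$, we get
\begin{align*}
v(y+k)&\ge\mathcal Iv(\bar x+\xi)-\tfrac14|2q+\xi-k|^2\\
&\ge v(y)+q\cdot k+\tfrac12B\xi\cdot\xi-\tfrac14|\xi-k|^2\ \ge\ v(y)+q\cdot k+\tfrac12Yk\cdot k .\qedhere
\end{align*}
\end{proof}

\section{Semiconvex functions: flat points at a definite scale}\label{sec:flat}

No equation is used in this section, and all constants depend only on $d$.

\subsection{Functions with bounded Hessian}

The following lemma combines a Carleson estimate of Dorronsoro's type \cite{Do85} with the John--Nirenberg stopping argument.

\begin{lemma}\label{lem:flat}
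Let $g\in C^{1,1}(\R^d)$ with $\|\nabla^2g\|\le1$, and let $\tau\in(0,\frac12]$. Let $Z$ be a subset of a ball of radius $5$ with $|Z|>0$. Then there are $z\in Z$, a radius $\ell$ and a quadratic $P$ such that
$$
|g-P|\le\tau\ell^2\ \text{ on }B_\ell(z),\qquad
\tau\exp\Big(-c\,\tau^{-\frac{d+4}2}\ln\big(2+|Z|^{-1}\big)\Big)\le\ell\le\tau .
$$
\end{lemma}

\begin{proof}
Let $Q$ be a dyadic cube of side $\ell$, and let $3Q$ be the concentric cube of side $3\ell$. Call $Q$ \emph{bad} if $\sup_{3Q}|g-P|>\tau\ell^2$ for every quadratic $P$. Put
$$
a(Q):=\ell^{-4}\inf_P\int_{3Q}|g-P|^2 .
$$

\medskip\noindent{\bf (Step 1)} We show that a bad cube satisfies $a(Q)\gtrsim\tau^{(d+4)/2}|Q|$.

By scaling, let $\ell=1$. Let $P$ be the $L^2(3Q)$-projection of $g$ onto the quadratics. Put $w=g-P$ and $s=\sup_{3Q}|w|>\tau$. Since $g$ differs from an affine function by $O(1)$ on $3Q$, we have $s\lesssim1$ and $\|\nabla^2w\|\lesssim1$. Taylor's formula on coordinate segments of length $c\sqrt s$ gives $|\nabla w|\lesssim\sqrt s$ on $3Q$. Hence $|w|\ge s/2$ on a set of measure at least $c\,s^{d/2}$, and the claim follows.

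\medskip\noindent{\bf (Step 2)} We show that $\sum_{Q\subset Q_0}a(Q)\lesssim|Q_0|$ for every dyadic cube $Q_0$.

Subtract from $g$ its first-order Taylor polynomial at the center of $Q_0$. Then multiply by a standard cutoff that equals $1$ on $3Q_0$ and is supported in $4Q_0$. The resulting function $\tilde g$ satisfies $\|\nabla^2\tilde g\|_{L^2}^2\lesssim|Q_0|$.

Fix $\ell$ and write $\tilde g=g_1+g_2$, where $g_1$ carries the frequencies $|\xi|\le1/\ell$. By the Poincar\'e inequality,
$$
\ell^4a(Q)\lesssim\int_{3Q}\big(\ell^6|\nabla^3g_1|^2+|g_2|^2\big)
$$
for every $Q\subset Q_0$ of side $\ell$. Summing over these cubes and then over dyadic $\ell$, and using Plancherel's identity, we obtain
$$
\sum_{Q\subset Q_0}a(Q)\lesssim\int|\widehat{\tilde g}(\xi)|^2\sum_\ell\ell^{-4}\min\{1,\ell^6|\xi|^6\}\dif\xi\lesssim\|\nabla^2\tilde g\|_{L^2}^2\lesssim|Q_0| .
$$

\medskip\noindent{\bf (Step 3)} By Steps 1 and 2, there is an integer $L\lesssim\tau^{-(d+4)/2}$ such that
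$$
\sum_{Q\subset Q_0,\ Q\text{ bad}}|Q|\le\tfrac L2|Q_0|\qquad\text{for every dyadic }Q_0 .
$$
Fix a unit dyadic cube $Q_0$. Let $A_N$ be the set of points that lie in more than $NL$ bad cubes contained in $Q_0$. This set is the disjoint union of those bad cubes $Q$ that have exactly $NL$ bad strict ancestors in $Q_0$. A point of $A_{N+1}\cap Q$ lies in more than $L$ bad subcubes of $Q$. By Chebyshev's inequality, $|A_{N+1}\cap Q|\le|Q|/2$. Hence $|A_N|\le2^{-N}$.

Boundedly many unit cubes cover $Z$. So for some $N\lesssim\ln(2+|Z|^{-1})$ there is $z\in Z$ that lies in at most $NL$ bad cubes of side at most $1$. Among the $NL+1$ largest dyadic cubes containing $z$ with side at most $\tau$, one is not bad. Its side $\ell$ satisfies the required bounds, and $B_\ell(z)$ lies in the closure of its triple.
\end{proof}

\subsection{A quantitative Jensen--Alexandrov lemma}

\begin{proposition}\label{prop:JA}
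Let $U,V$ be bounded $2$-Lipschitz functions on $\R^d$ such that $U+\frac14|x|^2$ and $\frac14|x|^2-V$ are convex. Let $\tau\in(0,2^{-12}]$. Then there are points $x_0\in\R^d$ and $\zeta\in B_2(x_0)$, a radius $r$ and a quadratic $R$ such that
\begin{itemize}
\item[(i)] \eqref{e:contact} holds for $W=U-V$ and $x=x_0$;
\item[(ii)] $|U-R|\le64\tau r^2$ on $B_r(x_0)$, and $\|\nabla^2R\|\le\frac12+257\tau$;
\item[(iii)] $\exp\big(-c\,\tau^{-(d+4)/2}\ln(1/\tau)\big)\le r\le\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf (Step 1)} Let $E$ be the set given by Lemma \ref{lem:contact} for $W=U-V$ and $H=1$. At $x\in E$, the semiconcavity of $V$ and \eqref{e:contact} give a paraboloid touching $U$ from above. The semiconvexity of $U$ gives one touching from below. So $U$ is differentiable at $x$, and
\begin{equation}\label{e:pinch}
-\tfrac14|k|^2\le U(x+k)-U(x)-\nabla U(x)\cdot k\le\big(\tfrac14+\tfrac\tau2\big)|k|^2\qquad\text{for all }k .
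\end{equation}

\medskip\noindent{\bf (Step 2)} Following \cite{LL86}, define
$$
g(z):=\min_x\big\{U(x)+\tfrac12|x-z|^2\big\}.
$$
The function $g-\frac12|z|^2$ is concave. Also $g+\frac12|z|^2$ is convex, being the minimum over $x$ of the jointly convex function $U(x)+\frac14|x|^2+|z-\frac x2|^2$. Thus $g\in C^{1,1}$ and $\|\nabla^2g\|\le1$.

Let $p$ be a subgradient of $U$ at an arbitrary point $x$, and let $z=x+p$. Since $U+\frac12|\cdot-z|^2$ is convex, $x$ is a minimizer in the definition of $g(z)$. Therefore
\begin{equation}\label{e:LL}
g(z)=U(x)+\tfrac12|p|^2,\qquad\nabla g(z)=p,\qquad U(x)=\max_{z'}\big\{g(z')-\tfrac12|x-z'|^2\big\}.
\end{equation}

Let $Z:=\{x+\nabla U(x):x\in E\}$. This set lies in a ball of radius $5$. The $2$-Lipschitz map $z\mapsto z-\nabla g(z)$ sends it onto $E$, so $|Z|\gtrsim\tau^d$. Lemma \ref{lem:flat} now provides a point $z=x_0+p$, with $x_0\in E$ and $p=\nabla U(x_0)$, together with $\ell$ and $P$. Put $r:=\ell/8$. Then (i) and (iii) hold.

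\medskip\noindent{\bf (Step 3)} It remains to pass from $g$ back to $U$. Set
\begin{gather*}
\tilde U(k):=U(x_0+k)-U(x_0)-p\cdot k,\\
\tilde g(k):=g(z+k)-g(z)-p\cdot k,\qquad \tilde P(k):=P(z+k)-g(z)-p\cdot k .
\end{gather*}
By \eqref{e:LL},
\begin{equation}\label{e:back}
\tilde U(k)=\max_{k'}\big\{\tilde g(k')-\tfrac12|k-k'|^2\big\}.
\end{equation}
Take $k=k'/2$ here and use $\tilde U(k)\le\frac12|k|^2$, which follows from \eqref{e:pinch}. Together with $\|\nabla^2g\|\le1$, this gives
$$
-\tfrac12|k'|^2\le\tilde g(k')\le\tfrac14|k'|^2 .
$$
Comparison with the value at $k'=0$ shows that any maximizer in \eqref{e:back} satisfies $|k'|\le4|k|$.

Recall that $|\tilde g-\tilde P|\le\tau\ell^2$ on $B_\ell(0)$. Symmetric second differences at distance $\ell$, and symmetric first differences at distance $\sqrt\tau\,\ell$, yield
$$
\nabla^2\tilde P\le\big(\tfrac12+4\tau\big)\mathbb I\le\tfrac34\mathbb I,\qquad|\nabla\tilde P(0)|\le2\sqrt\tau\,\ell .
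$$
Hence
$$
\tilde R(k):=\max_{k'}\big\{\tilde P(k')-\tfrac12|k-k'|^2\big\}
$$
is a quadratic. Its maximizer $k'=(\mathbb I-\nabla^2\tilde P)^{-1}(k+\nabla\tilde P(0))$ satisfies $|k'|\le4|k|+8\sqrt\tau\,\ell$.

For $|k|\le r$, both maximizers lie in $B_\ell(0)$. Consequently $|\tilde U-\tilde R|\le\tau\ell^2=64\tau r^2$ on $B_r(0)$. Define
$$
R(x_0+k):=U(x_0)+p\cdot k+\tilde R(k).
$$
The bound on $\nabla^2R$ follows from \eqref{e:pinch} by taking second differences at distance $r$.
\end{proof}

\section{Quantitative comparison: Proof of Theorems \ref{th:alpha} and \ref{th:scheme}}\label{sec:comp}

\subsection{Approximate solutions}

Fix an integer $n\ge3$. For $\rho\in(0,1]$, set
$$
\|\varphi\|_\rho:=\sum_{l=0}^2\|\nabla^l\varphi\|_\infty+\sum_{l=3}^n\rho^{l-2}\|\nabla^l\varphi\|_\infty .
$$
The following notion is a variant of the $\delta$-viscosity solutions of \cite{CS08}.

\begin{definition}
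Let $G$ be a net. A bounded continuous function $v:G\to\R$ is a \emph{$(\rho,\eta)$-solution} if, for all $\varphi\in C_b^\infty(\R^d)$ and $y\in G$ with $\varphi(y)=v(y)$,
\begin{align*}
\varphi\le v\text{ on }G\ &\Longrightarrow\ F[\varphi](y)\ge-\eta(1+\|\varphi\|_\rho),\\
\varphi\ge v\text{ on }G\ &\Longrightarrow\ F[\varphi](y)\le\eta(1+\|\varphi\|_\rho).
\end{align*}
\end{definition}

\begin{theorem}[Quantitative comparison]\label{th:comp}
Assume $(\mathbf H)$ and let $K_0>0$. There are constants $c_0=c_0(d)$, and $t_0,c>0$ depending only on $\Theta,n,K_0$, with the following property. Let $t\in(0,t_0]$, and let $v$ be a $(\rho,\eta)$-solution with $|v|\le K_0$. Suppose that either
\begin{itemize}
\item[(i)] $\ln(1/\rho)\ge c_0\,t^{-(d+4)}\ln(1/t)$, or
\item[(ii)] $d\le2$ and $\rho\le t^{60}$.
\end{itemize}
Then
$$
\sup_G|u-v|\le c\,t^\mu\big(1+\eta t^{-2}\big).
$$
\end{theorem}

We only estimate $\sup_G(u-v)$. The other bound follows on replacing $u$, $v$ and $F$ by $-u$, $-v$ and $-F(x,-s,-p,-X)$. This interchanges $\sup$ and $\inf$ in the definition of $F$, and their order plays no role below.

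Throughout the section we put
$$
\tau:=t^2,\qquad\eps:=t^{2-\mu},\qquad\text{so that}\quad\tau/\eps=t^\mu .
$$
We take $t_0$ so small that $\tau\le2^{-12}$, $|\eps u|\le1$ and $|\eps v|\le1$, and we decrease it further when needed. Both cases of the theorem are reduced to the next lemma.

\begin{lemma}\label{lem:close}
Let $v$ be a $(\rho,\eta)$-solution with $|v|\le K_0$. Suppose that there are $x,p,q\in\R^d$, $y\in G$, symmetric matrices $X,Y$, and a constant $c_1$ such that:
\begin{itemize}
\item[(a)] $F(x,u(x),p/\eps,X/\eps)\le c_1t^\mu$;
\item[(b)] $|q|+\|Y\|\le c_1$, and \eqref{e:jet} holds for the function $\eps v$ with some $r\ge\frac43\rho$;
\item[(c)] $|p-q|\le c_1\tau$ and $|q|\le c_1(|x-y|+\tau)$;
\item[(d)] $X\xi\cdot\xi-Y\xi'\cdot\xi'\le4|\xi-\xi'|^2+c_1\tau(|\xi|^2+|\xi'|^2)$ for all $\xi,\xi'$;
\item[(e)] $\eps(u(x)-v(y))-\frac18|x-y|^2\ge\eps\sup_G(u-v)-c_1\tau$.
\end{itemize}
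Then $\sup_G(u-v)\le c\,t^\mu(1+\eta t^{-2})$, where $c=c(\Theta,n,K_0,c_1)$.
\end{lemma}

\begin{proof}
By (e),
$$
\tfrac18|x-y|^2\le\eps(u(x)-u(y))+c_1\tau\le[u]_\mu t^{2-\mu}|x-y|^\mu+c_1t^2.
$$
Hence $|x-y|\lesssim t$.

Fix $\chi\in C_c^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define
\begin{align*}
\psi(k)&:=\tfrac12\chi(k/\rho)\,Yk\cdot k-\tfrac14\big(1-\chi(k/\rho)\big)|k|^2,\\
\varphi(y+k)&:=\chi(k)\big(\eps v(y)+q\cdot k+\psi(k)\big)-\big(1-\chi(k)\big).
\end{align*}
By (b) and $\eps v\ge-1$, we have $\varphi\le\eps v$ on $G$, with equality at $y$. Moreover $\nabla\varphi(y)=q$, $\nabla^2\varphi(y)=Y$ and $\|\varphi\|_\rho\lesssim1$. Testing with $\varphi/\eps$ gives
$$
F(y,v(y),q/\eps,Y/\eps)\ge-c\,\eta/\eps .
$$

If $u(x)\le v(y)$, the conclusion follows from (e). Otherwise, $c^{ij}\ge\lambda$, (a) and the last display give
$$
\lambda(u(x)-v(y))\le F(y,v(y),q/\eps,Y/\eps)-F(x,v(y),p/\eps,X/\eps)+c\,(t^\mu+\eta/\eps).
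$$
Apply (d) to the columns of $\sigma^{ij}(x)$ and $\sigma^{ij}(y)$, and use (c) for the drift. The difference of the two values of $F$ is then at most
$$
\frac c\eps\Big(|x-y|^2+\tau+|p-q|+|x-y|\,|q|\Big)+c|x-y|\lesssim t^\mu .
$$
Since $1/\eps=t^{\mu-2}$, the conclusion follows from (e).
\end{proof}

\subsection{Proof of Theorem \ref{th:comp} in case (i)}

Let $V:=\mathcal I(\eps v)$ and $U:=-\mathcal I(-\eps u)$, where the second convolution is taken over $\R^d$. Let $x_0,\zeta,r,R$ be given by Proposition \ref{prop:JA}. If $c_0(d)$ is large enough, then $r\ge4\rho$. Put
$$
R_+:=R+576\tau|\cdot-x_0|^2,\qquad R_-:=R-\tfrac\tau2|\cdot-\zeta|^2-576\tau|\cdot-x_0|^2 ,
$$
and $B_\pm:=\nabla^2R_\pm$. Then $\|B_\pm\|\le1$ and $B_+-B_-=2305\,\tau\,\mathbb I$.

The function $U-R_+$ is at least $-64\tau r^2$ at $x_0$. It is at most $-80\tau r^2$ where $r/2\le|\cdot-x_0|\le r$. So it attains its maximum over $B_r(x_0)$ at some $x_1\in B_{r/2}(x_0)$. Next,
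$$
V-R_-=\big(V-U+\tfrac\tau2|\cdot-\zeta|^2\big)+(U-R)+576\tau|\cdot-x_0|^2 ,
$$
and the first bracket has a global minimum at $x_0$. By the same argument, $V-R_-$ attains its minimum over $B_r(x_0)$ at some $x_2\in B_{r/2}(x_0)$.

Apply Lemma \ref{lem:transfer}, with radius $r/2$, to $(\eps v,R_-)$ at $x_2$ and to $(-\eps u,-R_+)$ at $x_1$. We obtain $(y,q,Y)$ and $(x,-p,-X)$, where
$$
q=\nabla R_-(x_2)=\tfrac12(x_2-y),\qquad p=\nabla R_+(x_1)=\tfrac12(x-x_1).
$$
We check the hypotheses of Lemma \ref{lem:close}.

Property (b) is part of Lemma \ref{lem:transfer}. By \eqref{e:jet}, $\eps u$ is touched from above at $x$ by a quadratic with gradient $p$ and Hessian $X$. Since $u$ is a viscosity subsolution, (a) holds.

Since $|x_1-x_2|\le r\le\tau$, we have $|p-q|\lesssim\tau$. Also
$$
x-y=2(p+q)+x_1-x_2 ,
$$
and (c) follows.

For (d), use \eqref{e:Y} twice with the midpoint $\bar\xi=\frac12(\xi+\xi')$:
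$$
X\xi\cdot\xi-Y\xi'\cdot\xi'\le(B_+-B_-)\bar\xi\cdot\bar\xi+4|\xi-\bar\xi|^2+4|\xi'-\bar\xi|^2=2305\,\tau|\bar\xi|^2+2|\xi-\xi'|^2 .
$$

Finally, $U$ and $V$ are Lipschitz, so
$$
\eps(u(x)-v(y))=U(x_1)-V(x_2)+|p|^2+|q|^2\ge\sup(U-V)-c\tau+|p|^2+|q|^2 .
$$
Here $\sup(U-V)\ge\eps\sup_G(u-v)$, and $\frac18|x-y|^2\le|p|^2+|q|^2+c\tau$ by the formula for $x-y$. This proves (e), and Lemma \ref{lem:close} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:comp} in case (ii)}

The case $d=1$ reduces to $d=2$ by adding a dummy variable and replacing $G$ by $G\times\R$. So let $d=2$. We first recall the planar $H^2$ estimate (cf.~\cite{Ta66}), with its dependence on the ellipticity.

\begin{lemma}\label{lem:H2}
Let $0<\tau\le1\le\Lambda$, $w\in C^2(B_2(0))$ and $g\in L^2(B_2(0))$. Suppose that at each point there is a symmetric matrix $a$ with
$$
\tau\mathbb I\le a\le\Lambda\mathbb I,\qquad|a:\nabla^2w|\le\Lambda|\nabla w|+g .
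$$
Then
$$
\|w\|_{H^2(B_1(0))}\le c(\Lambda)\,\tau^{-3}\big(\|g\|_{L^2(B_2(0))}+\|w\|_{L^2(B_2(0))}\big).
$$
\end{lemma}

\begin{proof}
For symmetric $2\times2$ matrices,
$$
|a^{1/2}Xa^{1/2}|^2=(a:X)^2-2\det a\,\det X .
$$
Dividing by $\det a$ gives
$$
\tfrac\tau\Lambda|X|^2\le\tau^{-2}(a:X)^2-2\det X .
$$
Let $\chi$ be a cutoff that equals $1$ on $B_1(0)$ and is compactly supported in the interior of $B_2(0)$. Put $W=\chi^2w$. Then
$$
\int\det\nabla^2W=0,\qquad|a:\nabla^2W|\lesssim g+\chi|\nabla w|+|w| .
$$
With all norms in $L^2(B_2(0))$, it follows that
$$
\|\nabla^2W\|\lesssim\tau^{-3/2}\big(\|g\|+\|\chi\nabla w\|+\|w\|\big).
$$
Integration by parts gives $\|\chi\nabla w\|^2\lesssim\|w\|\,\|\nabla^2W\|+\|w\|^2$. We conclude by Young's inequality.
\end{proof}

We use one qualitative fact from regularity theory. \emph{For $d=2$ and $\tau>0$, the bounded viscosity solution $u_\tau$ of $F[u_\tau]-\tau\Delta u_\tau=0$ belongs to $C^2(\R^2)$.} Indeed, $u_\tau$ is locally $C^{1,\gamma}$ by \cite{Sw97}, so the lower-order terms can be regarded as H\"older functions of $x$. Nirenberg's planar $C^{2,\gamma}$ estimate \cite{Ni53} then allows one to apply Caffarelli's Schauder theorem \cite[Theorem 8.1]{CC95}.

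\begin{lemma}\label{lem:smooth}
For $t\le t_0$ there is $w\in C_b^\infty(\R^2)$ such that
$$
\|w-u\|_\infty\le c\,t^\mu,\qquad\|\nabla^2w\|_\infty\le c\,t^{-22},\qquad\|\nabla^3w\|_\infty\le c\,t^{-52},
$$
and, for every ball $\mathcal B$ of radius $3$,
$$
\big|\{x\in\mathcal B:|F[w]-\tau\Delta w|>t^\mu\}\big|\le c\,t^{54}.
$$
Here $t_0$ and $c$ depend only on $\Theta$.
\end{lemma}

\begin{proof}
The function $u_\tau$ is bounded by $K/\lambda$, and it is a $(\rho,2\tau)$-solution for every $\rho$. Case (i) of Theorem \ref{th:comp} therefore gives $\|u_\tau-u\|_\infty\lesssim t^\mu$.

For any $x,s,p,X,X'$, we have
$$
F(x,s,p,X)-F(x,s,p,X')=-a_0:(X-X')
$$
for some $a_0$ in the closed convex hull of the matrices $\sigma^{ij}(\sigma^{ij})^*(x)$. Below we take $a=a_0+\tau\mathbb I$.

With $X'=0$, the equation gives $|a:\nabla^2u_\tau|\lesssim1+|\nabla u_\tau|$. By Lemma \ref{lem:H2}, the $H^2$ norm of $u_\tau$ on every unit ball is $\lesssim\tau^{-3}$.

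Next, for $0<|k|\le1$ let $w_k:=(u_\tau(\cdot+k)-u_\tau)/|k|$. Subtracting the equations at $x+k$ and at $x$, and using $(\mathbf H)$, we get
$$
|a:\nabla^2w_k|\lesssim|\nabla w_k|+|w_k|+1+|\nabla u_\tau|(\cdot+k)+|\nabla^2u_\tau|(\cdot+k).
$$
Apply Lemma \ref{lem:H2} again and let $k\to0$. This shows that
$$
\|u_\tau\|_{H^3(B_1(x))}\lesssim\tau^{-6}=t^{-12}\qquad\text{for all }x .
$$

Let $w$ be the mollification of $u_\tau$ at scale $\delta:=t^{40}$. Since $H^3\subset W^{2,8}$ in the plane,
$$
\|\nabla^2w\|_\infty\lesssim\delta^{-1/4}t^{-12},\qquad\|\nabla^3w\|_\infty\lesssim\delta^{-1}t^{-12},\qquad\|w-u_\tau\|_{H^2(\mathcal B)}\lesssim\delta t^{-12}=t^{28}.
$$
The last bound controls $\|w-u_\tau\|_\infty$. It also gives $\|F[w]-\tau\Delta w\|_{L^2(\mathcal B)}\lesssim t^{28}$, because $F$ is Lipschitz in $(s,p,X)$. The measure estimate follows from Chebyshev's inequality and $t^\mu\ge t$.
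\end{proof}

We can now prove case (ii). Let $V:=\mathcal I(\eps v)$, and apply Lemma \ref{lem:contact} to $W=\eps w-V$ with $H=c\,t^{-22}$. The resulting set $E$ satisfies $|E|\gtrsim t^{48}$. By Lemma \ref{lem:smooth}, for small $t$ there is $x\in E$ such that
\begin{equation}\label{e:res}
F[w](x)\le\tau\Delta w(x)+t^\mu .
\end{equation}
Let $\zeta$ be as in \eqref{e:contact}, and put
$$
p:=\eps\nabla w(x),\qquad X:=\eps\nabla^2w(x),\qquad q:=p-\tau(x-\zeta),\qquad B:=X-2\tau\mathbb I .
$$
By \eqref{e:contact}, Taylor's formula and the bound on $\nabla^3w$, for small $t$ we have
$$
V(x+k)\ge V(x)+q\cdot k+\tfrac12Bk\cdot k\qquad\text{for }|k|\le t^{55}.
$$
The semiconcavity of $V$ forces $B\le\frac12\mathbb I$. So Lemma \ref{lem:transfer} applies at $x$ with radius $t^{55}\ge\frac43\rho$, and it provides $y$ and $Y$ with $q=(x-y)/2$.

Properties (b) and (c) of Lemma \ref{lem:close} follow at once, and (d) follows from \eqref{e:Y}. Since $X\le\mathbb I$, we have $\tau\Delta w(x)\le2\tau/\eps=2t^\mu$. Thus \eqref{e:res} and $\|w-u\|_\infty\lesssim t^\mu$ give (a). Finally,
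$$
\eps(w(x)-v(y))-\tfrac14|x-y|^2=W(x)\ge\sup W-2\tau\ge\eps\sup_G(w-v)-2\tau ,
$$
and $\eps\|w-u\|_\infty\lesssim\tau$. This gives (e), and Lemma \ref{lem:close} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:alpha}}

Take $G=\R^d$ and $n=3$. By \eqref{e:order} and Lemma \ref{lem:gen}, for every $\rho\in(0,1]$ the function $u^{(\alpha)}$ is a $(\rho,\eta)$-solution with
$$
\eta=c(2-\alpha)(1+|\ln\rho|).
$$
It is bounded by \eqref{e:bound}.

\medskip\noindent(1) Choose $t:=\delta_\alpha^{1/(d+6)}$. If $t>t_0$, the claim follows from the boundedness of $u$ and $u^{(\alpha)}$. Otherwise, define $\rho$ by equality in Theorem \ref{th:comp}(i). Since $\ln(1/t)\le|\ln(2-\alpha)|$, we get $\eta\lesssim\delta_\alpha t^{-(d+4)}=t^2$. Hence $\|u^{(\alpha)}-u\|_\infty\lesssim t^\mu$.

\medskip\noindent(2) For $d\le2$, choose $t:=\delta_\alpha^{1/2}$ and $\rho:=t^{60}$. Again we may assume that $t\le t_0$. Then $\eta\lesssim\delta_\alpha=t^2$, and Theorem \ref{th:comp}(ii) gives the claim. \qed

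\subsection{Proof of Theorem \ref{th:scheme}}

If $\varphi\le u_h$ on $G_h$ with equality at $y$, then $(\mathbf S_1)$ gives $S(h,y,\varphi(y),\varphi)\ge0$. The reverse inequality holds when $\varphi$ touches from above. By $(\mathbf S_2)$, for every $\rho\in(0,1]$ the function $u_h$ is a $(\rho,\eta)$-solution with
$$
\eta=c\,h^\kappa\rho^{2-n}.
$$
By $(\mathbf S_3)$ it suffices to consider small $h$.

\medskip\noindent(1) Take
$$
\rho:=h^{\kappa/(2n)},\qquad t:=\Big(\frac{2nc_0}{\kappa}\cdot\frac{\ln\ln(1/h)}{\ln(1/h)}\Big)^{1/(d+4)} .
$$
For small $h$ we have $\ln(1/t)\le\ln\ln(1/h)$, so condition (i) of Theorem \ref{th:comp} holds. Also $\eta\lesssim h^{\kappa/2}\le t^2$. Hence the error is $\lesssim t^\mu$.

\medskip\noindent(2) For $d\le2$, take $t:=h^{\kappa/(60n)}$ and $\rho:=t^{60}$. Then $\eta\lesssim h^{2\kappa/n}\le t^2$, and Theorem \ref{th:comp}(ii) applies. \qed

\section{Optimal convergence rate: Proof of Theorem \ref{th:lower}}\label{sec:lower}

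Let $d=2$, $m=1$, $I=\{0,1\}$ and $J=\{1,2\}$. Take $\sigma^{ij}=i\,e_j$, $b^{ij}=0$, $c^{ij}=1$ and $f^{ij}=f$. Then \eqref{e:local} reads
\begin{equation}\label{e:ex}
u-f-\min\big\{0,\max\{\partial_{11}u,\partial_{22}u\}\big\}=0 .
\end{equation}
One player chooses a coordinate direction, and the other may freeze the process. We construct $f$ with a periodic array of holes. A continuous path can steer around the holes, but a jump may land in one.

Consider the lattice
$$
\mathcal N:=\{(n_1,n_2)\in\mathbb Z^2:\ n_2\equiv2n_1\ (\mathrm{mod}\ 5)\}.
$$
Distinct points of $\mathcal N$ are at distance at least $2$ in the maximum norm. Let $N(x)$ be the distance from $x$ to $\mathcal N$ in that norm. For $r\in(0,1]$, to be chosen below, put
$$
w:=\min\big\{1,\,8(N-\tfrac58)_+\big\},\qquad f(x):=r\,w(x/r).
$$
Then $0\le f\le r=\sup f$ and $[f]_1\le8$.

\begin{lemma}\label{lem:ex}
{\rm (i)} The bounded viscosity solution of \eqref{e:ex} is $u=f$.

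\noindent{\rm (ii)} For every $x\in\R^2$ and $j\in\{1,2\}$, the set
$$
T_j(x):=\{z\in(r,6r]:f(x+ze_j)=0\}
$$
has length at least $r$.
\end{lemma}

\begin{proof}
(i) The function $f$ is clearly a supersolution. To see that it is a subsolution, it suffices to show that at each point $w$ has a local minimum along one of the two coordinate directions. Indeed, any test function $\varphi$ touching $f$ from above then satisfies $\max\{\partial_{11}\varphi,\partial_{22}\varphi\}\ge0$.

If $N(x)>\frac34$, then $w$ is constant near $x$. Otherwise, near $x$ we have $N=\max\{|x_1-n_1|,|x_2-n_2|\}$ for a fixed lattice point $(n_1,n_2)$. If the first entry realizes the maximum at $x$, then $N$ has a local minimum at $x$ along $e_2$. In the other case it has one along $e_1$. The same holds for $w$, which is a nondecreasing function of $N$.

(ii) Every integer occurs as a first coordinate, and as a second coordinate, of a point of $\mathcal N$. So every line parallel to a coordinate axis passes within distance $\frac12$ of a lattice point. The restriction of $w$ to such a line is $5$-periodic and vanishes on an interval of length $\frac54$.
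\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
For $m=1$, formula \eqref{e:radial} gives $\nu^{(\alpha)}(\mathrm dz)=q_\alpha(2-\alpha)|z|^{-1-\alpha}\dif z$. By Lemma \ref{lem:ex}(ii), there is an absolute constant $c_2\in(0,1]$ such that
$$
\nu^{(\alpha)}(T_j(x))\ge c_2(2-\alpha)r^{-\alpha}.
$$
Choose $r:=(c_2(2-\alpha))^{1/\alpha}$, so that $\nu^{(\alpha)}(T_j(x))\ge1$. Since $(2-\alpha)^{2-\alpha}\ge e^{-1/e}$, we have $r\ge c\sqrt{2-\alpha}$ for an absolute constant $c>0$.

Let $v=u^{(\alpha)}$. The subsolution inequality with $i=0$ gives $v\le f$ at every point where $v$ can be touched from above. These points are dense, so $v\le f$ everywhere.

We claim that $\sup v\le r/2$. We may assume that $\sup v>0$. For $\eta>0$ let $\varphi:=\eta\ln(1+|x|^2)$, and let $x_\eta$ maximize $v-\varphi$. Then $v(x_\eta)\to\sup v$ as $\eta\downarrow0$. For all $z$,
$$
v(x_\eta+ze_j)-v(x_\eta)\le\varphi(x_\eta+ze_j)-\varphi(x_\eta).
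$$
For $z\in T_j(x_\eta)$, the left side is at most $-v(x_\eta)$, while the right side is at least $-6\eta$. Therefore, for small $\eta$ and $j=1,2$,
$$
\sL^{(\alpha),r}_{e_j}[\varphi,v](x_\eta)\le\sL^{(\alpha)}_{e_j}\varphi(x_\eta)-\big(v(x_\eta)-6\eta\big)\nu^{(\alpha)}(T_j(x_\eta))\le c\,\eta-v(x_\eta).
$$
The subsolution inequality with $i=1$ now gives
$$
v(x_\eta)-f(x_\eta)\le c\,\eta-v(x_\eta).
$$
Letting $\eta\downarrow0$, we obtain $2\sup v\le r$, as claimed.

By Lemma \ref{lem:ex}(i), $\sup u=r$. Hence $\|u^{(\alpha)}-u\|_\infty\ge r/2\ge c\sqrt{2-\alpha}$.
\end{proof}

\end{document}
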